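\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=3cm, right=3cm, top=2.5cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{question}[theorem]{\textbf{Question}}
\newtheorem{claim}{\textsc{Claim}}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}

\begin{document}

\title[Additive energy and repeated gaps]{Additive energy and repeated gaps of sequences with Poissonian Pair Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)$ be an increasing sequence of positive integers, and let $E_N$ be the additive energy of its first $N$ terms. If $E_N\neq o(N^3)$, then by results of Bourgain and of Larcher and Stockinger the sequence $(a_n\alpha)$ fails to have Poissonian pair correlations for almost every $\alpha$.

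We prove that it fails for \emph{every} $\alpha$, as conjectured by Larcher. The reason is a statement of three gap type: any $N$ points on the torus with energy $\delta N^3$ determine one distance between near neighbors at least $\delta N/8$ times. We also show that the bound $o(N^3)$ is optimal for each irrational $\alpha$ separately. Given $f\to\infty$, there is a sequence with $E_N\ge N^3/f(N)$ such that $(a_n\alpha)$ has Poissonian correlations of all orders and at most $f(N)$ different gap lengths, for all large $N$.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

Let $\TT=\RR/\ZZ$, and let $\|\cdot\|$ denote the distance to $0$ in $\TT$. To a sequence $(x_n)$ in $\TT$ we associate the functions
$$
F_N(s):=\frac1N\#\left\{1\le i\neq j\le N:\ \|x_i-x_j\|\le \frac sN\right\}.
$$
The sequence has \emph{Poissonian pair correlations} if $F_N(s)\to 2s$ for every $s>0$. It has \emph{Poissonian correlations of all orders} if, for every $r\ge2$ and all bounded intervals $I_2,\ldots,I_r$, the number of tuples of distinct indices $i_1,\ldots,i_r\le N$ with
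$$
x_{i_j}-x_{i_1}\in N^{-1}I_j \pmod 1\qquad (j=2,\ldots,r)
$$
is $(|I_2|\cdots|I_r|+o(1))N$.

Much of the theory concerns dilated sequences $x_n=a_n\alpha$, where $(a_n)$ is a strictly increasing sequence of positive integers. Rudnick and Sarnak \cite{RS} proved that, for $d\ge 2$, the sequence $(n^d\alpha)$ has Poissonian pair correlations for almost every $\alpha$. For general $(a_n)$, the relevant quantity is the \emph{additive energy} of $A_N:=\{a_1,\ldots,a_N\}$. For a finite subset $S$ of an abelian group, this is
$$
E(S):=\#\{(u,v,u',v')\in S^4:\ u+v=u'+v'\}\le (\#S)^3 .
$$
Aistleitner, Larcher and Lewko \cite{ALL} showed that $E(A_N)\ll N^{3-\varepsilon}$ implies Poissonian pair correlations for almost every $\alpha$. Bloom and Walker \cite{BW} showed that it is enough to save a large power of $\log N$.

In the opposite direction, Bourgain proved in the appendix to \cite{ALL} that maximal energy forces failure on a set of positive measure. Larcher and Stockinger \cite{LS} strengthened this as follows.

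\begin{theorem}\label{thm:known}
If $\limsup_{N}E(A_N)/N^3>0$, then the set of $\alpha$ for which $(a_n\alpha)$ has Poissonian pair correlations has Lebesgue measure zero.
\end{theorem}

Larcher \cite{La} proved that this set is empty for a class of sequences which contains those of positive upper density. He conjectured a positive answer to the following question, see also \cite{LSsurvey}.

\begin{question}\label{q:larcher}
Suppose that $\limsup_{N}E(A_N)/N^3>0$. Does $(a_n\alpha)$ fail to have Poissonian pair correlations for \emph{every} real $\alpha$?
\end{question}

A different obstruction comes from gaps. Let $g(N)$ be the number of different lengths among the arcs into which $x_1,\ldots,x_N$ divide $\TT$. Aistleitner, Lachmann, Leonetti and Minelli \cite{ALLM} proved that, under Poissonian pair correlations, the largest multiplicity of a gap length is $o(N)$. They also showed that $g(N)$ may nevertheless tend to infinity arbitrarily slowly.

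Our first result links the two obstructions. Large energy need not produce repeated gaps between \emph{consecutive} points, as one sees by inserting a generic point in each gap of a regular polygon. It does produce repeated distances between points which are boundedly many steps apart in the cyclic order.

\begin{theorem}\label{thm:gaps}
Let $S\subseteq\TT$ be a set of $N\ge2$ points, and put $\delta:=E(S)/N^3$. Then there is a length
$$
0<\ell\le \frac{64}{\delta^2N}
$$
with the following property: for at least $\delta N/8$ points $x\in S$, there is a $k\le 8/\delta$ such that the arc from $x$ to its $k$-th successor in $S$ has length $\ell$.
\end{theorem}

This gives a positive answer to Question \ref{q:larcher}, and rules out Poissonian spacings as well. By the \emph{$k$-th spacing distribution} of $N$ distinct points we mean the empirical distribution of the lengths, multiplied by $N$, of the arcs from each point to its $k$-th successor.

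\begin{theorem}\label{thm:every}
Let $(x_n)$ be a sequence of distinct points in $\TT$. Suppose that either
\begin{enumerate}
\item[\textup{(i)}] $(x_n)$ has Poissonian pair correlations, or
\item[\textup{(ii)}] for every $k$, the $k$-th spacing distribution of $x_1,\ldots,x_N$ converges weakly to a probability measure without atoms.
\end{enumerate}
Then $E(\{x_1,\ldots,x_N\})=o(N^3)$. In particular, if $(a_n\alpha)$ has Poissonian pair correlations for a single real $\alpha$, then $E(A_N)=o(N^3)$.
\end{theorem}

The last assertion also holds in every dimension and for every norm, see the end of Section \ref{sec:necessity}.

For statements about almost every $\alpha$, the condition $E(A_N)=o(N^3)$ is not the whole story: the primes satisfy it, and yet they do not have the metric Poissonian property \cite{Wa}. One may therefore expect a stronger conclusion in Theorem \ref{thm:every} for a typical $\alpha$, or for one with very good rational approximations. We show that there is none, for any irrational $\alpha$.

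\begin{theorem}\label{thm:sharp}
Fix an irrational $\alpha$ and a function $f:\NN^+\to\NN^+$ tending to infinity. Then there is a strictly increasing sequence $(a_n)$ of positive integers such that $(a_n\alpha)$ has Poissonian correlations of all orders and, for all sufficiently large $N$,
$$
g(N)\le f(N),\qquad \#(A_N+A_N)\le Nf(N),\qquad E(A_N)\ge \frac{N^3}{f(N)}.
$$
\end{theorem}

Thus the phenomenon found in \cite{ALLM} occurs inside the orbit of every irrational rotation, and for correlations of all orders. As in \cite{ALLM}, we combine random points with a sparse deterministic net. For other random subsequences of $(n\alpha)$, whose behavior depends on the Diophantine type of $\alpha$, see Borda \cite{Bo}.

Lastly, even sequences of very small energy can have many exceptional dilates. For $(n^d\alpha)$, the numbers with irrationality exponent larger than $d+1$ are exceptional \cite{RS}, which gives the lower bound $2/(d+1)$ for the Hausdorff dimension of the exceptional set, cf.\ \cite{ALL}. For $d=2$ this value is exact, by a theorem of Hille \cite{Hi}. Using denominators which are perfect powers, in the spirit of \cite{RSZ}, we observe that it is not exact for any $d\ge4$.

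\begin{theorem}\label{thm:dimension}
For every $d\ge2$, the set of $\alpha$ for which $(n^d\alpha)$ does not have Poissonian pair correlations has Hausdorff dimension at least $1/2$.
\end{theorem}

We do not obtain a converse to Theorem \ref{thm:every}. That is, we do not know whether \emph{every} sequence with $E(A_N)=o(N^3)$ has at least one dilate with Poissonian pair correlations. Our results also leave open the gap distribution of $(n^d\alpha)$.

\subsection{Notations.} The symbols $O$, $o$ and $\ll$ have their usual meaning. We write $\NN^+$ for the positive integers, $\{t\}:=t-\lfloor t\rfloor$ for the fractional part, and $|J|$ for the length of an interval or arc $J$. The golden ratio is denoted by $\varphi$. We will use the classical inequality
\begin{equation}\label{eq:golden}
\|n\varphi\|\ge \frac1{3n}\qquad (n\in\NN^+).
\end{equation}

\section{Proofs of Theorems \ref{thm:gaps} and \ref{thm:every}}\label{sec:necessity}

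The first proof rests on the fact that translations preserve the cyclic order. This idea goes back to Solymosi \cite{So}, and was applied to sumsets on the torus by Balog, Granville and Solymosi \cite{BGS}.

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
If $\delta N<4$, it is enough to take for $\ell$ the smallest gap of $S$. Assume that $\delta N\ge 4$, and set
$$
M:=\lfloor \delta N/4\rfloor\ge \delta N/8,\qquad b:=\lceil N/M\rceil .
$$
Then $1\le b-1\le N/M\le 8/\delta$. Divide $\TT$ into $M$ half-open arcs, called blocks, each containing at most $b$ points of $S$. A pair $(x,x')\in S^2$ will be called \emph{near} if $x$ and $x'$ lie in the same block and $x$ strictly precedes $x'$ in that block. Its length is the length of the arc $[x,x')$. Let $\varrho(\ell)$ be the number of near pairs of length $\ell$, so that
\begin{equation}\label{eq:firstmoment}
\sum_\ell \varrho(\ell)\le \frac{N(b-1)}2 .
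\end{equation}

For $z\in\TT$, put $S_z:=\{x\in S: x+z\in S\}$. We have
$$
\sum_z\#S_z=N^2\qquad\text{and}\qquad \sum_z(\#S_z)^2=E(S).
$$
For fixed $z$, the endpoints of the blocks and their translates by $-z$ divide $\TT$ into at most $2M$ half-open arcs. By the Cauchy--Schwarz inequality, there are at least
$$
\frac12\left(\frac{(\#S_z)^2}{2M}-\#S_z\right)
$$
pairs $(x,x')\in S_z^2$ which lie in one of these arcs, with $x$ strictly preceding $x'$. For each of them, $(x,x')$ and $(x+z,x'+z)$ are near pairs of the same length. These two near pairs determine $x$, $x'$ and $z$. Summing over $z$, we obtain
\begin{equation}\label{eq:secondmoment}
\sum_\ell\varrho(\ell)^2\ge\frac12\left(\frac{\delta N^3}{2M}-N^2\right)\ge \frac{N^2}2 .
\end{equation}
By \eqref{eq:firstmoment} and \eqref{eq:secondmoment}, there is an $\ell>0$ with
$$
\varrho(\ell)\ge \frac N{b-1}\ge\frac{\delta N}8 .
$$
The near pairs $(x,x')$ of this length have distinct first points, and in each of them $x'$ is among the first $b-1$ successors of $x$.

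It remains to bound $\ell$. Each block contains at most $b-1$ of the corresponding arcs $[x,x')$, so each point of $\TT$ is covered at most $b-1$ times. Hence $\ell\varrho(\ell)\le b-1$, and therefore $\ell\le (b-1)^2/N\le 64/(\delta^2N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Suppose that there is a $\delta>0$ such that $E(\{x_1,\ldots,x_N\})\ge\delta N^3$ for infinitely many $N$. For these $N$, let $\ell_N$ be the length provided by Theorem \ref{thm:gaps}. Since $N\ell_N\le 64/\delta^2$, we may pass to a subsequence along which $N\ell_N$ converges to some $s_0\ge0$.

Assume (i), and fix $\varepsilon>0$. With the convention that $F_N(s)=0$ for $s\le 0$, all large $N$ in the subsequence satisfy
$$
F_N(s_0+\varepsilon)-F_N(s_0-\varepsilon)\ge \delta/8 .
$$
The left-hand side has a limit which is at most $4\varepsilon$. This is a contradiction for $\varepsilon<\delta/32$.

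Assume (ii). Along a further subsequence, there is a fixed $k\le 8/\delta$ such that the $k$-th spacing distribution gives mass at least $\delta^2/64$ to the point $N\ell_N$. The limit measure then gives at least this mass to every closed neighborhood of $s_0$. So it has an atom, which is again a contradiction.

For the last assertion, note that $\alpha$ must be irrational, since otherwise $(a_n\alpha)$ takes finitely many values and $F_N(s)\to\infty$. Then $a\mapsto a\alpha$ is an injective homomorphism from $\ZZ$ to $\TT$. It follows that the points $a_n\alpha$ are distinct and that $E(\alpha A_N)=E(A_N)$.
\end{proof}

We close the section with the case $\alpha\in\RR^m$. Here one fixes a norm on $\RR^m$, replaces $s/N$ by $sN^{-1/m}$ in the definition of $F_N$, and requires that $F_N(s)$ converge to the volume of the ball of radius $s$. Suppose that this holds, and that $E(A_N)\ge\delta N^3$ for infinitely many $N$. Set
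$$
r(y):=\#\{(i,j):\ i,j\le N,\ (a_i-a_j)\alpha=y\}\qquad (y\in\TT^m),
$$
and divide $\TT^m$ into $M^m$ equal cubes, where $M:=\lfloor(\delta N/3)^{1/m}\rfloor$. For each $z$, sort the pairs counted by $r(z)$ according to the cube containing $a_i\alpha$. The Cauchy--Schwarz inequality, summed over $z$, gives
$$
\sum_{\|y\|_\infty\le 1/M}r(y)^2\ge \frac1{M^{m}}\sum_zr(z)^2\ge \frac{E(A_N)}{M^m}\ge3N^2 .
$$
On the other hand, the hypothesis implies that $r(0)=N+o(N)$ and that $\sum_{\|y\|_\infty\le 1/M}r(y)\ll N$. Hence some $y\ne0$ with $\|y\|_\infty\ll N^{-1/m}$ has $r(y)\gg N$. As above, this contradicts the continuity of the limit of $F_N$.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first build an increasing map $\Lambda:\NN^+\to\NN^+$ which is nearly additive, and for which $(\Lambda(m)\alpha)$ looks locally like a union of a few rotations by multiples of the golden ratio. This removes all dependence on the Diophantine properties of $\alpha$. Then we keep a random set of indices $m$ of slowly decreasing density, which produces the Poissonian correlations. A much sparser deterministic set of indices prevents long gaps, and near additivity bounds the number of short ones.

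\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Replacing $f(N)$ by $\min_{n\ge N}f(n)$, we may assume that $f$ is nondecreasing. Choose a nondecreasing unbounded function $K:\NN^+\to\{2,3,\ldots\}$ such that, for all large $X$,
\begin{equation}\label{eq:K}
K(X)-K(\lceil\sqrt X\,\rceil)\le1\qquad\text{and}\qquad 16^{K(X)}\le\min\{f(\lfloor\sqrt X\rfloor),\log X\}.
\end{equation}
It suffices to let $K$ increase by one along a sufficiently sparse sequence. Next, choose integers $1=M_1<M_2<\cdots$ such that
\begin{equation}\label{eq:M}
M_{k-1}\mid M_{k}\qquad\text{and}\qquad K(M_k)\ge M_{k-1}^8\qquad (k\ge2).
\end{equation}

Since $\alpha$ is irrational, the set $\alpha\NN^++\ZZ$ is dense in $\RR$. We can therefore choose, recursively, integers $T_k\ge1$ and reals $\tau_k\equiv T_k\alpha\pmod 1$ such that
$$
\Bigl|\varphi-\sum_{i\le k}\frac{\tau_i}{M_i}\Bigr|\le M_{k+2}^{-4}\qquad(k\ge1).
$$
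In particular, $|\tau_k|\le 2M_kM_{k+1}^{-4}\le M_{k+1}^{-3}$ for $k\ge2$. Define
$$
\Lambda(m):=\sum_{i\ge1}T_i\left\lfloor\frac m{M_i}\right\rfloor\qquad\text{and}\qquad y_m:=\Lambda(m)\alpha\in\TT .
$$
The map $\Lambda$ is strictly increasing because $M_1=1$, and
\begin{equation}\label{eq:ym}
y_m\equiv m\varphi-\sum_{i\ge1}\tau_i\left\{\frac m{M_i}\right\}\pmod 1 .
\end{equation}

From now on, $X$ denotes a large integer. We let $k$ be the index with $M_k\le X<M_{k+1}$, and we abbreviate $K:=K(X)$ and $M:=M_{k-1}$. By \eqref{eq:M},
\begin{equation}\label{eq:sizes}
M^8\le K\qquad\text{and}\qquad 2^k\le 4M .
\end{equation}
In \eqref{eq:ym}, the terms with $i<k$ depend only on $m$ modulo $M$, while the others contribute at most $2M_{k+1}^{-3}$ in absolute value. Hence there is an $M$-periodic function $\theta$, depending on $k$, such that
\begin{equation}\label{eq:local}
\|y_m-m\varphi-\theta(m)\|\le 2X^{-3}\qquad (m\in\NN^+).
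\end{equation}

\begin{claim}\label{cl:golden}
\emph{\textup{(}Rotations by multiples of the golden ratio.\textup{)}}
For all $L,Y\in\NN^+$ and every arc $J\subseteq \TT$ of positive length,
$$
\#\{1\le j\le Y:\ jL\varphi\in J\}=Y|J|+O\bigl(1+L\sqrt{Y|J|}\bigr),
$$
with an absolute implied constant.
\end{claim}
\begin{proof}
If $q<q'$ are consecutive denominators of convergents of $L\varphi$, then \eqref{eq:golden} gives $1/(3qL)\le\|qL\varphi\|<1/q'$, so that $q'<3Lq$. Hence there is such a denominator with
$$
\frac{\sqrt{Y/|J|}}{3L}\le q\le\sqrt{Y/|J|}.
$$
Any $q$ consecutive terms of $(jL\varphi)$ can be matched with the points of a coset of $q^{-1}\ZZ/\ZZ$, moving each by at most $1/q$. So $q|J|+O(1)$ of them lie in $J$. Splitting $\{1,\ldots,Y\}$ into runs of length $q$ and a remainder, we get a total error $O(Y/q+q|J|+1)$, as required.
\end{proof}

\begin{claim}\label{cl:regular}
\emph{\textup{(}Local distribution of the points $y_m$.\textup{)}}
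Fix $\sigma>0$. Uniformly over arcs $J$ of length $\sigma K/X$,
$$
\#\{m\le X:\ y_m\in J\}=\sigma K+O_\sigma(K^{3/4}).
$$
\end{claim}
\begin{proof}
Each residue class modulo $M$ has $X/M+O(1)$ elements up to $X$, and $\theta$ is constant on it. By \eqref{eq:local}, its contribution lies between the counts of Claim \ref{cl:golden}, with $L=M$, for two arcs of length $|J|+O(X^{-3})$. The contribution is therefore $\sigma K/M+O_\sigma(M\sqrt K)$. We sum over the $M$ classes and use $M^2\le K^{1/4}$.
\end{proof}

\begin{claim}\label{cl:additive}
\emph{\textup{(}Near additivity.\textup{)}}
Fix $h\in\ZZ$. The sum $\Lambda(m)+\Lambda(m')$ takes at most $2^k$ values on the pairs $m,m'\le X$ with $m+m'=h$. The same holds for the difference $\Lambda(m)-\Lambda(m')$ on the pairs $m,m'\le X$ with $m-m'=h$.
\end{claim}
\begin{proof}
Only the indices $i\le k$ contribute to $\Lambda(m)$ for $m\le X$. For each of them, the integer $\lfloor m/M_i\rfloor\pm\lfloor m'/M_i\rfloor$ takes at most two values once $m\pm m'$ is fixed.
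\end{proof}

We now select the indices. The deterministic part is
$$
D:=\{m\in\NN^+:\ 2^{K(m)}\mid m\}.
$$
Let $(\xi_m)$ be independent $\{0,1\}$-valued random variables, with $\xi_m=1$ for $m\in D$ and $\mathrm P(\xi_m=1)=1/K(m)$ otherwise. Let $b_1<b_2<\cdots$ be the indices $m$ with $\xi_m=1$, and set
$$
a_n:=\Lambda(b_n).
$$

\begin{claim}\label{cl:poisson}
\emph{\textup{(}Poissonian correlations.\textup{)}}
Almost surely, $\#\{n: b_n\le X\}=(1+o(1))X/K$ as $X\to\infty$, and $(a_n\alpha)$ has Poissonian correlations of all orders.
\end{claim}
\begin{proof}
Fix $r\ge1$ and nondegenerate intervals $I_2,\ldots,I_r$ with rational endpoints. Implied constants may depend on these data. Put $V:=|I_2|\cdots|I_r|$, with $V=1$ if $r=1$. Let $\mathcal H$ be the set of tuples of distinct integers $m_1,\ldots,m_r\in[1,X]$ such that
$$
y_{m_j}-y_{m_1}\in \frac KX\, I_j\pmod 1\qquad(j=2,\ldots,r),
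$$
and define
$$
Z_X:=\sum_{(m_1,\ldots,m_r)\in\mathcal H}\xi_{m_1}\cdots\xi_{m_r}.
$$
By Claim \ref{cl:regular}, we have $\#\mathcal H=(V+o(1))XK^{r-1}$, and each integer occurs in $O(K^{r-1})$ tuples of $\mathcal H$.

Call $m\le X$ exceptional if $m\le\sqrt X$ or $m\in D$. By \eqref{eq:K}, there are at most $\sqrt X+X/2^{K-1}\ll X/2^K$ exceptional integers. The tuples containing one of them therefore contribute $O(XK^{r-1}/2^K)=o(X/K)$ to $Z_X$. For every other tuple we have $K(m_j)\in\{K-1,K\}$ for all $j$, so its term has expectation $(1+O(1/K))K^{-r}$. Hence
$$
\mathbb E[Z_X]=(V+o(1))\,X/K .
$$

Changing one of $\xi_1,\ldots,\xi_X$ changes $Z_X$ by $O(K^{r-1})$. By the bounded differences inequality \cite{Mc}, there is a $c>0$ such that
$$
\mathrm P\bigl(|Z_X-\mathbb E[Z_X]|>X^{2/3}\bigr)\le 2\exp\bigl(-cX^{1/3}/K^{2r-2}\bigr).
$$
This is summable in $X$, because $K\le\log X$. By the Borel--Cantelli lemma, almost surely
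\begin{equation}\label{eq:ZX}
Z_X=(V+o(1))\,X/K
\end{equation}
for all the countably many choices of $r$ and $I_2,\ldots,I_r$.

The case $r=1$ of \eqref{eq:ZX} is the first assertion. Given $N$, take $X:=b_N$, so that $K/X=(1+o(1))/N$. The second assertion follows from \eqref{eq:ZX} on approximating arbitrary bounded intervals, strictly from inside and from outside, by intervals with rational endpoints.
\end{proof}

Fix a realization for which Claim \ref{cl:poisson} holds. For the rest of the proof, $N$ is large and $X:=b_N$.

\begin{claim}\label{cl:gaps}
\emph{\textup{(}Counting the gap lengths.\textup{)}}
We have $g(N)\ll K8^K$.
\end{claim}
\begin{proof}
Put $L:=2^KM$. Since the function $K(\cdot)$ is nondecreasing, every positive multiple of $L$ up to $X$ belongs to $D$. Moreover, $\theta$ is constant on these multiples. We apply Claim \ref{cl:golden} with $Y=\lfloor X/L\rfloor$, together with \eqref{eq:local}. It follows that, for a suitable absolute constant $C$, every arc of length
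$$
\Delta:=CL^3/X
$$
contains one of the points $a_1\alpha,\ldots,a_N\alpha$. Note that $\Delta\to0$, by \eqref{eq:K} and \eqref{eq:sizes}.

Thus each gap length is at most $\Delta$, and is congruent modulo $1$ to $(\Lambda(m)-\Lambda(m'))\alpha$ for some $m,m'\le X$. Put $h:=m-m'$. By \eqref{eq:local}, the point $h\varphi$ is within $2\Delta$ of $\theta(m')-\theta(m)$, and the latter takes at most $M^2$ values. By \eqref{eq:golden}, the points $h\varphi$ with $|h|\le X$ are at distance at least $1/(6X)$ from each other. So there are $O(M^2L^3)$ possible values of $h$. By Claim \ref{cl:additive}, each of them yields at most $2^k$ gap lengths. Using \eqref{eq:sizes}, we conclude that
$$
g(N)\ll 2^kM^2L^3\ll M^68^K\le K8^K. \qedhere
$$
\end{proof}

To finish, recall that $N=(1+o(1))X/K$. In particular $N\ge\sqrt X$ for large $N$, and \eqref{eq:K} gives $f(N)\ge16^K$. Since $K\to\infty$, Claim \ref{cl:gaps} implies that $g(N)\le f(N)$ for all large $N$. By Claim \ref{cl:additive} and \eqref{eq:sizes},
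$$
\#(A_N+A_N)\le 2X\cdot2^k\ll K^2N,
$$
which is at most $Nf(N)$ for all large $N$. Finally, the Cauchy--Schwarz inequality gives $E(A_N)\ge N^4/\#(A_N+A_N)\ge N^3/f(N)$.
\end{proof}

\section{Proof of Theorem \ref{thm:dimension}}

We use the following theorem of Borosh and Fraenkel \cite{BF}. Let $Q\subseteq\NN^+$ be infinite, put $\nu:=\inf\{v:\sum_{q\in Q}q^{-v}<\infty\}$, and let $\tau>1+\nu$. Then the set of $\alpha$ such that $|\alpha-b/q|<q^{-\tau}$ for infinitely many $(b,q)\in\ZZ\times Q$ has Hausdorff dimension $(1+\nu)/\tau$.

Fix $\eta>0$. Take for $Q$ the set of $d$-th powers, so that $\nu=1/d$, and take $\tau:=(2d+2+\eta)/d$. Then the set $W_\eta$ of those $\alpha$ for which
\begin{equation}\label{eq:approx}
\left|\alpha-\frac b{t^d}\right|<t^{-2d-2-\eta}
\end{equation}
has infinitely many solutions $(b,t)\in\ZZ\times\NN^+$ has dimension $(d+1)/(2d+2+\eta)$.

Let $\alpha\in W_\eta$, let $(b,t)$ solve \eqref{eq:approx}, and put $N:=t^2$. Each of the $t$ multiples $n$ of $t$ in $[1,N]$ satisfies
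$$
\|n^d\alpha\|\le t^{2d}\cdot t^{-2d-2-\eta}=\frac{t^{-\eta}}N .
$$
For large $t$, it follows that $F_N(1/4)\ge t(t-1)/N=1-1/t$. Hence $F_N(1/4)$ does not converge to $1/2$, and $W_\eta$ is contained in the exceptional set. Letting $\eta\to0$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ALLM}
C.~Aistleitner, T.~Lachmann, P.~Leonetti, and P.~Minelli, \emph{On the number of gaps of sequences with Poissonian pair correlations}, arXiv preprint (2019).

\bibitem{ALL}
C.~Aistleitner, G.~Larcher, and M.~Lewko, \emph{Additive energy and the Hausdorff dimension of the exceptional set in metric pair correlation problems}, with an appendix by J.~Bourgain, Israel J. Math. \textbf{222} (2017), 463--485.

\bibitem{BGS}
A.~Balog, A.~Granville, and J.~Solymosi, \emph{Gaps between fractional parts, and additive combinatorics}, Q. J. Math. \textbf{68} (2017), 1--11.

\bibitem{BW}
T.~F. Bloom and A.~Walker, \emph{GCD sums and sum-product estimates}, Israel J. Math. \textbf{235} (2020), 1--11.

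\bibitem{Bo}
B.~Borda, \emph{Poissonian pair correlations of random subsequences of $\{n\alpha\}$}, preprint, arXiv:2612.05438.

\bibitem{BF}
I.~Borosh and A.~S. Fraenkel, \emph{A generalization of Jarn\'{\i}k's theorem on Diophantine approximations}, Indag. Math. \textbf{34} (1972), 193--201.

\bibitem{Hi}
T.~Hille, \emph{Pair correlation of quadratic sequences at the mean spacing}, preprint, arXiv:2612.42214.

\bibitem{La}
G.~Larcher, \emph{Remark on a result of Bourgain on Poissonian pair correlation}, arXiv preprint (2017).

\bibitem{LSsurvey}
G.~Larcher and W.~Stockinger, \emph{On pair correlation of sequences}, arXiv:1903.09978.

\bibitem{LS}
G.~Larcher and W.~Stockinger, \emph{Pair correlation of sequences $(\{a_n\alpha\})_{n\in\mathbb N}$ with maximal additive energy}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 287--293.

\bibitem{Mc}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, 1989, London Math. Soc. Lecture Note Ser., vol. 141, Cambridge Univ. Press, 1989, pp.~148--188.

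\bibitem{RS}
Z.~Rudnick and P.~Sarnak, \emph{The pair correlation function of fractional parts of polynomials}, Comm. Math. Phys. \textbf{194} (1998), 61--70.

\bibitem{RSZ}
Z.~Rudnick, P.~Sarnak, and A.~Zaharescu, \emph{The distribution of spacings between the fractional parts of $n^2\alpha$}, Invent. Math. \textbf{145} (2001), 37--57.

\bibitem{So}
J.~Solymosi, \emph{On the number of sums and products}, Bull. London Math. Soc. \textbf{37} (2005), 491--494.

\bibitem{Wa}
A.~Walker, \emph{The primes are not metric Poissonian}, Mathematika \textbf{64} (2018), 230--236.

\end{thebibliography}
\end{document}
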